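\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\oo}{\mathfrak o}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ord}{ord}

\title{The Ueno--Campana threefold is relatively minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
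We prove that every birational morphism from the Ueno--Campana threefold onto a smooth variety is an isomorphism. We obtain this as a case of a theorem on resolutions of quotients of abelian varieties of any dimension $n\ge 3$.
\end{abstract}
\maketitle

\section{Introduction}

We work over $\C$. For $m\in\{4,6\}$, let $\zeta$ be a primitive $m$-th root of unity, let $\oo=\Z[\zeta]$ and let $J$ be the elliptic curve $\C/\oo$. The quotient
$$Z_m=J\times J\times J/\langle\zeta\rangle$$
has finitely many singular points, and blowing them up gives a smooth threefold $X_m$. One calls $X_4$ the \emph{Ueno--Campana threefold}. Both $X_4$ and $X_6$ are rational \cite{OT,COT,CT} and carry automorphisms of positive entropy.

Oguiso \cite[Question 5.11]{Og14} and Truong \cite[Question 2]{Tr} asked whether these threefolds arise from $\PP^3$, $\PP^2\times\PP^1$ or $(\PP^1)^3$ by blowing up smooth centres. Bisi, Cascini and Tasin \cite{BCT} proved that they do not. Their theorem concerns a quotient of an abelian threefold which is \'etale in codimension two and is resolved by blowing up its singular points, with one exceptional prime divisor over each point. It says that this resolution is not the blow-up of a smooth threefold along a smooth centre. Lesieutre \cite{Le} found a dynamical obstruction which also answers the question of Oguiso. Later, Oguiso \cite{Og24} determined the surjective endomorphisms of $X_4$, $X_6$ and their higher-dimensional analogues.

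A birational morphism of smooth threefolds need not be a composition of blow-ups along smooth centres \cite[Exercise 22]{KoEx}. Hence these results do not decide whether there is a birational morphism $X_4\to\PP^3$, and one is led to the following question.

\begin{question}\label{q}
Is $X_4$ or $X_6$ a non-trivial blow-up of a smooth threefold along an arbitrary closed subscheme?
\end{question}

We show that the answer is negative, and that this holds in every dimension $n\ge3$. By a \emph{resolution} of $Z$ we mean a projective birational morphism from a smooth variety which is an isomorphism over the smooth locus of $Z$.

\begin{theorem}\label{main}
Let $A$ be an abelian variety of dimension $n\ge 3$, let $G$ be a finite group acting on $A$ freely outside a finite set, and let $f\colon X\to Z=A/G$ be a resolution. Assume that the fibre of $f$ over each singular point is irreducible.

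Then every birational morphism $g\colon X\to Y$ onto a smooth projective variety is an isomorphism. If $n=3$, or if these fibres are projective spaces, then the same holds for every bimeromorphic morphism onto a compact complex manifold $Y$.
\end{theorem}

For $n=3$, the condition on $G$ says that the quotient map is \'etale in codimension two, so Theorem \ref{main} contains the theorem of \cite{BCT}. For smooth centres we can also drop the assumption on the fibres.

\begin{theorem}\label{second}
Let $A$, $G$ and $Z$ be as in Theorem \ref{main}, and let $f\colon X\to Z$ be any resolution. If $X$ is the blow-up of a smooth projective variety $Y$ along a smooth centre, then $f$ factors through a resolution $Y\to Z$.
\end{theorem}

Since $Z_4$ and $Z_6$ have Picard number $9$, it follows that none of their resolutions is obtained from a smooth projective threefold of Picard number less than $9$ by blowing up smooth centres.

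Theorem \ref{second} and the case $n\ge4$ of Theorem \ref{main} follow from a bend-and-break argument. The latter is modelled on Danilov's theorem \cite{Da} on birational morphisms with one-dimensional fibres. In dimension three the argument breaks down, because the families of contracted curves are too small to avoid the special fibres of $g$. There we use the intersection form, in the spirit of \cite{BCT}, to show that $Y$ has Picard number one up to at most two exceptional planes. Riemann--Roch then leaves only a few possibilities for the invariants of the generator, and we exclude them by the arithmetic of Hermitian forms over $\oo$.

\section{Preliminary results}

Let $f\colon X\to Z$ be as in Theorem \ref{second}, let $\rho\colon A\to Z$ be the quotient map and let $\Delta$ be the exceptional locus of $f$. Since $Z$ is $\Q$-factorial, $\Delta$ is a divisor. The map $\rho$ is \'etale over the smooth locus of $Z$, we have $K_Z\equiv 0$, and every effective divisor on $Z$ is nef. The first lemma should be compared with \cite[Section 2]{Og24}, where maps from $\PP^{n-1}$ are treated in a similar way.

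\begin{lemma}\label{ruled}
Every morphism $\mathbb A^1\to X\setminus\Delta$ is constant. If $W$ is a $\PP^1$-bundle over a smooth projective curve and $\phi\colon W\to X$ is a morphism, then $f\circ\phi$ is not generically finite onto its image.
\end{lemma}

\begin{proof}
A morphism $\mathbb A^1\to X\setminus\Delta$ lifts to $A$, so it is constant. Suppose that $f\circ\phi$ is generically finite. It contracts the curves in $\phi^{-1}(\Delta)$, so they have negative self-intersection. But $W$ contains at most one such curve, and that curve is a section. Thus the general fibre of $W$ meets $\phi^{-1}(\Delta)$ in at most one point, and is contracted by the first statement. This is a contradiction.
\end{proof}

In the rest of this section we assume that $f$ is as in Theorem \ref{main}. We denote its exceptional fibres by $E_i$.

\begin{lemma}\label{three}
Assume that $n=3$. Then the point $f(E_i)$ is of type $\frac1{r_i}(1,1,1)$ with $r_i\in\{2,3,4,6\}$, and $f$ is the blow-up of the singular points. In particular, $E_i\simeq\PP^2$ has normal bundle $\cO(-r_i)$ and
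$$K_X\equiv\sum_i\Big(\frac3{r_i}-1\Big)E_i.$$
If $r_i\ge4$ for some $i$, then $X\to Z$ is isomorphic to $X_4\to Z_4$ or to $X_6\to Z_6$.
\end{lemma}

\begin{proof}
Let $\Gamma\ne1$ be the stabiliser of a point. It acts freely on $\C^3\setminus\{0\}$ and preserves a lattice, so the order $r$ of any of its elements satisfies $\varphi(r)\mid6$. We first check that $\Gamma$ is cyclic. Any subgroup which preserves a line is cyclic. This applies to abelian subgroups and to $2$-subgroups. Hence all Sylow subgroups are cyclic, and $\Gamma=\Z/k\rtimes\Z/l$ with $k$ and $l$ coprime. If $\Gamma$ is not cyclic, then $\C^3$ is irreducible, and a generator $\gamma$ of $\Z/l$ cyclically permutes three eigenspaces of $\Z/k$. So $3\mid l$ and $3\mid\varphi(k)$, whence $k\in\{7,14\}$. The element $\gamma^3$ is a scalar, so $\varphi(kl/3)\mid6$ and $\gamma^3=\pm1$. Then $\gamma$ has an eigenvalue $\pm1$, so $\gamma^2=1$, which is absurd.

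Let $r=|\Gamma|$, let $x_1,x_2,x_3$ be eigencoordinates, and let $v$ be the order of vanishing along the corresponding exceptional divisor $E$, extended to functions of the $x_j$. For each $j$ there is a toric divisorial valuation $v_j$ centred at the singular point with $v_j(x_j^r)=1$. Its centre on $X$ lies in the Cartier divisor $E$, so $v\le v_j$ on the local ring of $Z$. Therefore $v(x_j)=1/r$ for all $j$. If $x_j/x_1^k$ is invariant, then its value $(1-k)/r$ is an integer. Thus $\Gamma$ acts by scalars, and $r\in\{2,3,4,6\}$. Moreover $v_1=\frac1r\ord_0\le v$, so $v=v_1$. Since $-E$ is relatively ample near $E$, the valuation $v$ determines $f$ there. This proves the first part.

Suppose that some $r_i\ge4$. After dividing by the translations in $G$, we may assume that there are none. The elements with scalar linear part then form a central cyclic subgroup $G_0$ of order $m\in\{4,6\}$, which contains all stabilisers. The lattice of $A$ is a free $\oo$-module, so $A/G_0=Z_m$. The group $G/G_0$ acts freely on $X_m$. As $\chi(\cO_{X_m})=1$, it is trivial.
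\end{proof}

Now let $g\colon X\to Y$ be as in Theorem \ref{main}. In all cases $Y$ is a Moishezon manifold. The exceptional locus of $g$ is the support of the ramification divisor
$$R=K_X-g^*K_Y,$$
and $\Pic X$ is the direct sum of $g^*\Pic Y$ and the free group on the components of $R$. Let $\cD$ be the set of components of $R$ which are not contained in $\Delta$.

\begin{lemma}\label{fibres}
\begin{enumerate}
\item The restriction of $g$ to each $E_i$ is constant or finite.
\item Every positive-dimensional component of a fibre of $g$ is either one of the $E_i$, or a curve not contained in $\Delta$.
\item If $\cD=\emptyset$, then $g$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
All curves in $E_i$ are numerically proportional in $X$. This gives (1) if $Y$ is projective. In the other cases $E_i$ is a projective space, and any holomorphic map from a projective space is constant or finite.

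For (2), it remains to exclude a surface $W\not\subset\Delta$ contained in a fibre. Let $L$ be a very ample effective divisor on $X$ and let $N$ be an ample divisor on $Z$. The divisor $\Theta=g^*g_*L-L$ is effective, so $f_*\Theta$ is nef. Then
$$0<L\cdot f^*N\cdot W=-\Theta\cdot f^*N\cdot W=-f_*\Theta\cdot N\cdot f_*W\le0,$$
a contradiction.

If $\cD=\emptyset$ and some $E_i$ is $g$-exceptional, then $g(E_i)$ is a point by (1), and the germ of $Y$ at that point is isomorphic to the singular germ of $Z$ at $f(E_i)$. This proves (3).
\end{proof}

Let $D\in\cD$. By Lemma \ref{fibres}, $g(D)$ has codimension two. If $\Sigma\subset Y$ is a general germ of a surface through a general point of $g(D)$, then $g^{-1}(\Sigma)$ is smooth, and it is obtained from $\Sigma$ by a sequence of point blow-ups. In particular, the fibre contains a rational curve of degree $-1$ with respect to $K_X$.

For $n=3$ we need more notation. The exceptional curves of $g^{-1}(\Sigma)\to\Sigma$ which lie in $D$ are permuted transitively by the monodromy along $g(D)$. Each of them is created by one of the point blow-ups, and so has a total transform in $g^{-1}(\Sigma)$. Let $\ell_D$ be one of these total transforms. Their sum is invariant under monodromy, so it is cut out by an effective combination $D^*$ of elements of $\cD$. By the usual formulas for blow-ups of surfaces, the $D^*$ form a basis of the free group on $\cD$, the divisor $R-\sum_D D^*$ is supported on the $E_i$ contracted by $g$, and
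\begin{equation}\label{ell}
K_X\cdot\ell_D=-1,\qquad L\cdot D^*\equiv\delta_D(L)\,\ell_D\quad\text{for all }L\in g^*\Pic(Y)_\Q.
\end{equation}
Here $\delta_D(L)$ is the degree of $g_*L$ on $g(D)$, multiplied by the number of the above curves. The components of $\ell_D$ are rational curves, not contained in $\Delta$, which move as $\Sigma$ varies.

\medskip

We finish with some facts on $X=X_m$. Write $A=\C^3/\Lambda$ with $\Lambda=\oo^3$. For $m=4$ there are $8$ indices with $r_i=4$ and $28$ with $r_i=2$. For $m=6$ there is one index with $r_i=6$, and there are $13$ with $r_i=3$ and $21$ with $r_i=2$. We identify $\NS(A)$ with the group of Hermitian $3\times3$ matrices over $\oo$. A primitive vector $v\in\Lambda$ defines an elliptic curve $J_v\subset A$, and
$$N\cdot J_v=N(v):=N(v,v),\qquad N^3=6\det N\qquad\text{for }N\in\NS(A).$$

For $\eta\in\Pic(X)_\Q$, let $\bar\eta\in\NS(A)_\Q$ be the class of $\rho^*f_*\eta$, and let $d_i(\eta)$ be the degree of $\eta$ on a line of $E_i$. These data determine $\eta$, because $\eta=f^*f_*\eta-\sum d_i(\eta)E_i/r_i$. We have $\bar K_X=0$, $d_i(K_X)=r_i-3$ and
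\begin{equation}\label{cubic}
\eta_1\eta_2\eta_3=\frac1m\,\bar\eta_1\bar\eta_2\bar\eta_3-\sum_i\frac{d_i(\eta_1)d_i(\eta_2)d_i(\eta_3)}{r_i}.
\end{equation}
The Riemann--Roch formula reads
\begin{equation}\label{RR}
\chi(\eta)=1+\frac{\eta^3}6+\frac{\kappa(\eta)}4+\frac{\sigma(\eta)}{12},
\end{equation}
where
\begin{equation}\label{ks}
\begin{aligned}
\kappa(\eta)&:=-K_X\cdot\eta^2=\sum_i\Big(1-\frac3{r_i}\Big)d_i(\eta)^2,\\
\sigma(\eta)&:=(K_X^2+c_2(X))\cdot\eta=\sum_i\epsilon_i\,d_i(\eta),
\end{aligned}
\end{equation}
and $\epsilon_i=1,2,2,1$ for $r_i=2,3,4,6$ respectively. Indeed, $\sigma$ vanishes on pull-backs from $Z$, because $T_X$ is flat on $X\setminus\Delta$, while $\chi(\cO_{E_i})=1$ gives $\sigma(E_i)=r_i^2-9r_i+12$. For $\eta\in\Pic X$, the number $\kappa(\eta)=2(\chi(\eta)+\chi(-\eta)-2)$ is even.

Let $\pr_1,\pr_2,\pr_3\colon A\to J$ be the projections given by some basis of $\Lambda$. For $z\in J$, let $S_{j,z}\subset X$ be the strict transform of $\rho(\pr_j^{-1}(z))$. This is a smooth divisor, and $d_i(S_{j,z})$ is $1$ or $0$ according to whether or not it meets $E_i$.

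An exponent in a list of integers denotes repetition, and zeros are omitted from such lists.

\begin{lemma}\label{congr}
Let $X=X_m$, let $\eta\in\Pic X$, and put $N=\bar\eta$ and $d_i=d_i(\eta)$.
\begin{enumerate}
\item If an integer $\beta$ divides $N(v)$ for all $v\in\Lambda$, then $N^3\in\frac32\beta^3\Z$ for $m=4$, and $N^3\in2\beta^3\Z$ for $m=6$.
\item Let $x$ and $y$ be the numbers of odd $d_i$ with $r_i=m$ and with $r_i=2$ respectively. If $x=y=0$, then $16\mid N^3$. Otherwise, for $m=4$ we have $x+2y\ge16$, and for $m=6$ we have $y\ge5$, with $y\ge8$ if $x=0$.
\item Let $m=6$ and assume that all $d_i\ge0$. Let $u$ be the $d_i$ with $r_i=6$, and let $c=(c_k)$ be the list of the $d_i$ with $r_i=3$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $u$ and all the $c_k$ are divisible by $3$, and $27\mid N^3$;
\item[(b)] modulo $3$, we have $u\equiv1$ and $c\equiv(1^4)$;
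\item[(c)] $c=(2^4)$ or $c=(2,1^6)$;
\item[(d)] $\sum c_k\ge9$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The diagonal entries of $N/\beta$ are integers. The other entries lie in the inverse different, which is $\frac12\oo$ or $\frac1{\sqrt{-3}}\oo$. Expanding the determinant gives $\det(N/\beta)\in\frac14\Z$ or $\frac13\Z$ respectively.

(2) for $m=4$. Represent $\eta$ by a divisor. Modulo $2$, the $d_i$ are the multiplicities of the symmetric divisor $\rho^*f_*\eta$ at the points of $A[2]\simeq\F_2^6$. Up to a constant, their parities are given by the semicharacter of its line bundle \cite[Section 4.7]{BL}. So they form a polynomial of degree at most two whose polar form is the first Chern class modulo $2$. If the polynomial is zero, then $N\in2\NS(A)$ and $48\mid N^3$. Otherwise it is non-zero at $16$ or more points.

(2) for $m=6$, and (3). The indices with $r_i=2$ and $r_i=3$ correspond to the points of $\PP(\Lambda/2\Lambda)=\PP^2(\F_4)$ and $\PP(\Lambda/\sqrt{-3}\Lambda)=\PP^2(\F_3)$. For a primitive vector $v$, let $b_v$ and $c_v$ be the two corresponding $d_i$. The degree of $\eta$ on the strict transform of $\rho(J_v)$ is the integer
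\begin{equation}\label{curve}
\tfrac16\big(N(v)-u-3b_v-2c_v\big).
\end{equation}
Hence $b_v\equiv u+N(v)\pmod2$ and $c_v\equiv u-N(v)\pmod3$. A Hermitian form over $\F_4$ of rank $0,1,2,3$ vanishes at $21,5,13,9$ points of $\PP^2(\F_4)$ respectively, and (2) follows. For a quadratic form over $\F_3$, the numbers of points of $\PP^2(\F_3)$ with values $0,1,2$ are, up to exchanging the last two,
$$(13,0,0),\quad(4,9,0),\quad(7,3,3),\quad(1,6,6)\quad\text{or}\quad(4,3,6).$$
Adding the least non-negative residues of the $c_v$ gives (3), where we use (1) in case (a).
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{second}]
Let $D$ be a component of the exceptional divisor of $X\to Y$. It is a projective bundle of dimension at least two with positive-dimensional fibres. So through every point of $D$ there is a surface in $D$ which is the image of a $\PP^1$-bundle over a curve: take a plane in a fibre or, if the fibres are lines, the preimage of a curve in the centre. Lemma \ref{ruled} implies that $D\subset\Delta$. Thus $f(D)$ is a point, and $f$ factors through a resolution $Y\to Z$.
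\end{proof}

\begin{proposition}\label{high}
In the setting of Theorem \ref{main}, assume that $n\ge4$ or that $g$ contracts none of the $E_i$. Then $g$ is an isomorphism.
\end{proposition}

\begin{proof}
Otherwise $\cD\ne\emptyset$. Let $F\subset Y$ be the finite set of images of the contracted $E_i$. There are rational curves $C\subset X$ such that $K_X\cdot C<0$ and $g(C)$ is a point outside $F$. Choose one of minimal degree with respect to an ample divisor. By Lemma \ref{fibres}, $C\not\subset\Delta$.

The curve $C$ moves in an irreducible family of rational curves of dimension at least $-K_X\cdot C+n-3\ge n-2$ \cite[Section II.1]{Ko}. Let $V$ be the normalisation of the closure of this family in the Chow variety of $X$. The cycles parametrised by $V$ are connected and have rational components. By the rigidity lemma, each is contracted by $g$.

Push-forward by $f$ gives a morphism from $V$ to the Chow variety of $Z$, which is generically finite onto its image. By Lemma \ref{fibres}, $f(g^{-1}(F))$ has dimension at most one. Hence the cycles lying over $F$ have only finitely many images. If $n\ge4$, the image of $V$ has dimension at least two, and in the other case $F$ is empty. So there is a complete curve $T\subset V$, through a general point, which parametrises no cycle lying over $F$.

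Every cycle parametrised by $T$ has a $K_X$-negative component. By minimality it is irreducible and reduced. The normalised family over the normalisation of $T$ is therefore a $\PP^1$-bundle \cite[Section II.2]{Ko}. Its image in $X$ is a surface not contained in $\Delta$, which contradicts Lemma \ref{ruled}.
\end{proof}

In the next five lemmas we assume that $X=X_m$ and that $g\colon X\to Y$ is a bimeromorphic morphism onto a compact complex manifold with $\cD\ne\emptyset$. We call $E_i$ \emph{isolated} if it is disjoint from $R$, and \emph{active} if it is neither isolated nor contracted. An active $E_i$ meets some $D\in\cD$. Let $\cI$ be the set of indices of the isolated divisors. We also regard these divisors as lying on $Y$, and put
$$P=\Pic(Y)\big/\textstyle\bigoplus_{i\in\cI}\Z E_i,\qquad L_0=-g^*K_Y=R-K_X.$$
Note that $\bar L_0=\bar R=\sum_D\overline{D^*}$. Since $K_X\cdot\ell_D<0$, each $\ell_D$ meets an active divisor with $r_i=m$. We fix one such divisor $E_0$ and take the corresponding point as the origin of $A$.

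\begin{lemma}\label{rank}
The class $\bar R$ is ample and $P$ has rank one.
\end{lemma}

\begin{proof}
The Hermitian forms $\overline{D^*}$ are non-zero and positive semi-definite. Put $\bar\ell_D=\rho^*f_*\ell_D$. Intersecting \eqref{ell} with pull-backs from $Z$, we find
\begin{equation}\label{onA}
\bar L\cdot\overline{D^*}\equiv\delta_D(L)\,\bar\ell_D\qquad\text{for all }L\in g^*\Pic(Y)_\Q.
\end{equation}

Suppose that $\bar R$ has rank one. In a suitable basis, every element of $\cD$ is of the form $S_{1,z}$. These divisors are smooth and pairwise disjoint, so only one blow-up occurs over each germ $\Sigma$, and $D^*=D$. By Proposition \ref{high}, some $E_i$ is contracted to a point. Its coefficient in $R$ is at least $2$, since $Y$ is smooth. Thus $r_i-3=d_i(R)\le1-2r_i$, which is impossible.

Suppose that $\bar R$ has rank two. Then $\bar R$ is the pull-back of an ample class on some abelian surface $A/J_v$, and each $\overline{D^*}$ is also a pull-back from this surface. So $\bar R\cdot\overline{D^*}$ is a positive multiple of $J_v$. By \eqref{onA} with $L=L_0$, the cycle $\bar\ell_D$ is supported on translates of $J_v$. Only finitely many translates contain a point with non-trivial stabiliser. Hence a general $\ell_D$ is disjoint from $\Delta$, against Lemma \ref{ruled}.

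Therefore $\bar R$ is ample, and $\delta_D(L_0)\ne0$ by \eqref{onA}. Given $L\in g^*\Pic(Y)_\Q$, put $\lambda_D=\delta_D(L)/\delta_D(L_0)$. Then $(\bar L-\lambda_D\bar R)\cdot\overline{D^*}\equiv0$. Choose complex coordinates in which $\bar R$ is the identity and $\bar L-\lambda_D\bar R$ is diagonal with entries $\nu_1\le\nu_2\le\nu_3$. The diagonal entries $\tau_j$ of $\overline{D^*}$ are non-negative and not all zero. Since $\NS(A)$ spans all Hermitian forms, we have
$$\nu_j\tau_k+\nu_k\tau_j=0\qquad\text{for }j\ne k.$$
This forces $\nu_2=0$. So $\lambda_D$ is the middle eigenvalue $\lambda$ of $\bar L$ with respect to $\bar R$, and does not depend on $D$.

Let $L'=L-\lambda L_0$. Summing over $D$ gives $\bar L'\cdot\bar R\equiv0$, whence $\bar L'=0$. Moreover $L'\cdot D^*\equiv0$, so $d_i(L')d_i(D^*)=L'\cdot D^*\cdot E_i=0$ for all $D$ and $i$. Thus $d_i(L')=0$ if $E_i$ is active, and the same is clear if $E_i$ is contracted. Hence $L'$ is a combination of isolated divisors.
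\end{proof}

\begin{lemma}\label{cyclic}
The group $P$ is infinite cyclic and the integers $r_i$, $i\in\cI$, are pairwise coprime. If $\xi\in g^*\Pic Y$ represents a generator of $P$, then $d_i(\xi)$ is coprime to $r_i$ for all $i\in\cI$.
\end{lemma}

\begin{proof}
For $i\in\cI$, the homomorphism $d_i\colon\Pic X\to\Z/r_i$ factors through $g_*\colon\Pic X\to P$.

A torsion element of $P$ is represented by a class $\eta\in\Pic X$ which is a rational combination of isolated divisors. The Weil divisor class $f_*\eta$ corresponds to a $G$-linearised line bundle $\mathcal L\in\Pic^0(A)$. Since $d_0(\eta)=0$, the group $G$ acts trivially on its fibre at the origin. If $\mathcal L$ is trivial, then $f_*\eta=0$, so $\eta$ is an integral combination of the $E_i$ and is zero in $P$. Thus the torsion of $P$ embeds in $\Pic^0(A)^G$. This group is trivial for $m=6$, and is $(\Z/2)^3$ for $m=4$.

Suppose that $m=4$ and that $\mathcal L$ is non-trivial. In a suitable basis, $\mathcal L=\pr_1^*\cO_J([p]-[0])$, where $p\ne0$ is fixed by $\zeta$. The semicharacter of $\mathcal L$ shows that $d_i(\eta)$ is odd at all $z\in A[2]$ with $\pr_1(z)\notin\{0,p\}$. So all these points give isolated divisors. On this set of points, the parities of the degrees of
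$$K_X,\quad S_{2,0},\quad S_{2,p},\quad S_{3,0},\quad S_{3,p}$$
are linearly independent over $\F_2$. This contradicts $\dim P/2P\le1+3$. Hence $P\simeq\Z$.

Let $i\in\cI$, and choose a basis in which $f(E_i)=\rho(z,0,0)$. The divisors $S_{1,z}$, $S_{2,0}$, $S_{3,0}$ have $d_i=1$, so $d_i(\xi)$ is a unit modulo $r_i$. For any other $j\in\cI$, one of these three divisors has $d_j=0$. Its class in $P$ is then $k\xi$, with $k$ coprime to $r_i$ and divisible by $r_j$. So $r_i$ and $r_j$ are coprime.
\end{proof}

We choose $\xi$ so that $M:=\bar\xi$ is ample and $w_i:=d_i(\xi)$ satisfies $0<w_i<r_i$ for all $i\in\cI$. Put
$$H=\xi+\sum_{i\in\cI}\frac{w_i}{r_i}E_i,\qquad h=H^3,\qquad I=\prod_{i\in\cI}r_i.$$
Then $d_i(H)=d_i(\xi)$ if $E_i$ is active, and $d_i(H)=0$ otherwise. The integer $I$ divides $m$, and no isolated divisor has $r_i=6$. By Lemma \ref{cyclic},
\begin{equation}\label{h}
h=\xi^3+\sum_{i\in\cI}\frac{w_i^3}{r_i}=\frac aI
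\end{equation}
for an integer $a$ coprime to $I$. Finally, there is a positive integer $q$ such that
\begin{equation}\label{index}
L_0=qH+\sum_{i\in\cI}\Big(1-\frac3{r_i}\Big)E_i,\qquad\text{and hence}\qquad\kappa(H)=qh.
\end{equation}

\begin{lemma}\label{nef}
The class $H$ is nef and big. If $E_i$ is active, then $d_i(H)>0$ and $a\mid d_i(H)^2$. If $I=1$, then $h\in\{1,2,5,22\}$, and $h=1$ only for $Y\simeq\PP^3$.
\end{lemma}

\begin{proof}
By \eqref{onA}, we have $\delta_D(H)>0$. Let $E_i$ be active and let $D\in\cD$ meet it. Since $g$ is finite on $E_i$, the curve $D\cap E_i$ dominates $g(D)$. So
$$d_i(H)\,d_i(D^*)=H\cdot D^*\cdot E_i=\delta_D(H)\,E_i\cdot\ell_D>0,$$
and $d_i(H)>0$. The effective divisor $g^*g_*E_i$ contains $D$ and has degree zero on the isolated planes. Its class is therefore $e_iH$ for a positive integer $e_i$, and $e_ih=H^2\cdot E_i=d_i(H)^2$. Hence $h>0$ and $a\mid d_i(H)^2$. The divisor $g(E_i)$ is ample on itself, so $H$ is nef.

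Assume that $I=1$. The union of the surfaces $g(E_i)$ with $E_i$ active contains every $g(D)$, and hence all of $g(R\cup\Delta)$. As $\bar R$ is ample, every curve in $X$ meets $R\cup\Delta$. So the generator of $\Pic Y\simeq\Z$ is positive on all curves. It is ample by the Nakai--Moishezon criterion, which holds on Moishezon manifolds. Thus $Y$ is a Fano threefold of Picard number one. Since $-1\in G$, we have $b_3(Y)\le b_3(X)=0$. By the classification \cite[Section 12.2]{IP}, the only such threefolds are $\PP^3$, the quadric, $V_5$ and $V_{22}$, whose ample generators have degrees $1$, $2$, $5$ and $22$.
\end{proof}

\begin{lemma}\label{primes}
Either $a=1$, or $(m,I,a)=(6,2,9)$.
\end{lemma}

\begin{proof}
Let $\beta$ be the greatest common divisor of $mh$ and the $d_i(H)$. By \eqref{ell} and \eqref{cubic},
$$m\,\delta_D(H)=-m\,K_X\cdot H\cdot D^*=\sum_i\frac m{r_i}(r_i-3)\,d_i(H)\,d_i(D^*)\in\beta\Z.$$
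Every class in $\Pic X$ is an integral combination of $H$ and the $D^*$, plus a rational combination of divisors $E_i$ on which $H$ is trivial. So \eqref{ell} gives $m\,H\cdot\eta\cdot\eta'\in\beta\Z$ for all $\eta,\eta'\in\Pic X$. By \eqref{cubic}, $\beta$ divides $M\cdot\bar\eta\cdot\bar\eta'$. Taking $\eta=S_{2,0}$ and $\eta'=S_{3,0}$ in an arbitrary basis, we see that $\beta\mid M(v)$ for all $v\in\Lambda$. Now
\begin{equation}\label{mh}
mh=M^3-\sum_i\frac m{r_i}d_i(H)^3.
\end{equation}
By Lemma \ref{congr}(1), $\beta^3$ divides $2mh$ if $m=4$, and divides $mh$ if $m=6$.

Let $p$ be a prime factor of $a$, with $p$ odd if $m=4$. Put $s=v_p(a)$, $e=v_p(m)\le1$ and $k=\min_i v_p(d_i(H))$. We have shown that $s+e\ge3\min(k,s+e)$, and $1\le s\le2k$ by Lemma \ref{nef}. Thus $s+e\ge3k\ge s+k$, which gives $e=k=1$ and $s=2$. So $a$ is a power of $2$ if $m=4$, and $a\in\{1,4,9,36\}$ if $m=6$.

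Suppose that $a$ is even. Then $I$ is odd and $d_i(H)=2d_i'$ for integers $d_i'$. Lemma \ref{congr}(2), applied to $\xi$, gives $16\mid M^3$. By \eqref{mh} and \eqref{index},
$$mh\equiv8\sum_i\frac m{r_i}d_i'^{\,3}\pmod{16},\qquad q\,mh=4\sum_i\frac m{r_i}(r_i-3)\,d_i'^{\,2}.$$
The two sums have the same parity. The first relation gives $8\mid mh$, so the sums are even, and then $16\mid mh$. For $m=6$ this gives $8\mid a$. For $m=4$ it gives $I=1$ and $4\mid h$, against Lemma \ref{nef}. So $a$ is odd. Finally, if $a=9$, then $3\nmid I$, and $I\ne1$ by Lemma \ref{nef}.
\end{proof}

\begin{lemma}\label{types}
One of the following holds.
\begin{enumerate}
\item[(i)] We have $(\xi^3,\kappa(\xi),\sigma(\xi))=(t,\,2+2t,\,18+4t)$, where either $t=1$ and $\xi=H$, or $t=0$ and there is exactly one isolated divisor, with $w_i=1$.
\item[(ii)] We have $q=1$, $I=2$, $\kappa(H)=a/2$ and $\sigma(H)=(a+45)/2$.
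\end{enumerate}
\end{lemma}

\begin{proof}
If $I=1$, then $Y\simeq\PP^3$. So $\xi^3=1$ and $\kappa(\xi)=\chi(\xi)=4$, and (i) holds with $t=1$.

Let $I>1$. From $\chi(-L_0)=\chi(Y,K_Y)=-1$ and $\kappa(L_0)=L_0^3$ we get $\sigma(L_0)=L_0^3+24$. By \eqref{index}, this says that
$$q\,\sigma(H)=q^3h+24-\sum_{i\in\cI}\Big(\epsilon_i(3-r_i)+\frac{(3-r_i)^3}{r_i}\Big).$$
As $\xi^3$ is an integer, \eqref{h} and Lemma \ref{primes} give $w_i=1$, except that $w_i=2$ when $I=6$ and $r_i=3$. Using \eqref{ks}, we obtain the following table.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
I&\xi^3&\kappa(\xi)&\sigma(\xi)\\\hline
2&(a-1)/2&(aq-1)/2&(aq^2+45/q)/2+1\\
3&0&q/3&(q^2+72/q)/3+2\\
4&0&(q+1)/4&(q^2+105/q)/4+2\\
6&-3&(q-3)/6&(q^2+135/q)/6+5
\end{array}
$$
If $q=1$, then $I=2$ because $\kappa(\xi)$ is an integer, and (ii) holds.

Let $q\ge2$, and put $\eta=K_X+\xi+\sum_{i\in\cI}E_i$. The higher cohomology of $\eta$ vanishes by the Kawamata--Viehweg theorem, applied to $H$. Also $\eta$ has no sections, since $\eta\cdot H^2=(1-q)h<0$. On each isolated plane it has degree $w_i-3\in\{-2,-1\}$. Hence $\chi(K_X+\xi)=\chi(\eta)=0$, that is,
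$$\sigma(\xi)=12+3\kappa(\xi)-2\xi^3.$$
For $I=2,3,4,6$ respectively, this becomes
\begin{align*}
a(q-1)(q-2)+45/q&=21,&(q-1)(q-2)+72/q&=32,\\
(q-1)(q-2)+105/q&=45,&(q-1)(q-2)+135/q&=71.
\end{align*}
Since $a\in\{1,9\}$, the only solutions have $a=1$ and $q=5,6,7,9$ respectively. The first three give (i) with $t=0$. The last gives $\kappa(\xi)=1$, which is not even.
\end{proof}

We will use Blichfeldt's theorem \cite{Bl}: a positive definite quadratic form on $\Z^6$, with minimum $\mu$ on non-zero vectors and Gram determinant $d$, satisfies $\mu^6\le\frac{64}3d$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $g$ is not an isomorphism. Then $\cD\neq\emptyset$ by Lemma \ref{fibres}, and $n=3$ by Proposition \ref{high}. Since $K_X\cdot\ell_D<0$, Lemma \ref{three} shows that some $r_i\ge4$, so $X=X_m$. We exclude the two cases of Lemma \ref{types} for each value of $m$.

The integers $d_i(\xi)$ are non-negative. Let $u$, $b$ and $c$ be the lists of those with $r_i=m$, $r_i=2$ and $r_i=3$, and let $U$, $B$ and $C$ be their sums. For $m=6$, we regard $u=U$ as a single integer. Let $x$ and $y$ be the numbers of odd entries of $u$ and $b$. We will repeatedly use that a list with sum $s$ and at least $k$ non-zero entries has sum of squares between $s$ and $k-1+(s-k+1)^2$.

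\medskip
\noindent\emph{Step 1: case} (ii). The isolated divisor gives an entry $1$ in $b$. An active divisor with $r_i=2$ has $d_i(\xi)=d_i(L_0)=d_i(R)+1\ge2$. So all other odd entries of $b$ are at least $3$.

Let $m=4$. Then $a=1$, so $\sum u_i^2=2\sum b_j^2$ and $2U+B=24$. Lemma \ref{congr}(2) gives $y\ge4$. Hence $B\ge10$ and $\sum u_i^2\ge56$. So $U\ge8$ and $2U+B\ge26$, a contradiction.

Let $m=6$. Then $y\ge5$, so at least four active divisors have $r_i=2$ and degree at least $3$. Comparing the ranks of $\Pic X$ and $\Pic Y$ gives
$$\#\cD=8+\#\{\text{active divisors}\}\ge13.$$
Every $D^*$ meets $E_0$, so $u+3=d_0(R)\ge13$. Thus $u\ge10$, and $u\ge12$ if $a=9$, by Lemma \ref{nef}. Since $\sigma(H)=(a+45)/2$, the active entries of $b$ have sum at most $15$. The sum of their squares is then at most $3\cdot3^2+6^2=63$. Now $\kappa(H)=a/2$ gives $u^2\le63+a$, a contradiction.

\medskip
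\noindent\emph{Step 2: case} (i) \emph{with $m=4$.} We have
$$\sum u_i^2=8+8t+2\sum b_j^2,\qquad 2U+B=18+4t,\qquad M^3=4t+\sum u_i^3+2\sum b_j^3.$$
Some entry is odd. This is clear for $t=0$. For $t=1$ we would otherwise have $M^3\equiv4\pmod8$, against Lemma \ref{congr}(2). Hence $x+2y\ge16$, and in particular $B\ge4$. The first equation shows that $U$ is even, so $B\equiv2\pmod4$.

If $B=6$, then $x\ge4$ and $U=6+2t$, so $20+8t\le\sum u_i^2\le3+(3+2t)^2$. If $B\ge10$, then $28+8t\le\sum u_i^2\le(4+2t)^2$. In both cases $t=1$ and equality holds. This leaves
$$u=(5,1^3),\ b=(1^6),\ \det M=24\qquad\text{or}\qquad u=(6),\ b=(1^{10}),\ \det M=40.$$
Since $\xi=H$ is nef, intersecting with the translates of the curves $J_v$ through the fixed points gives $M(v)\ge\max u_i$ for all non-zero $v\in\Lambda$. As a quadratic form on $\Lambda\simeq\Z^6$, the form $M$ has Gram determinant $(\det M)^2$. But
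$$5^6>\tfrac{64}3\cdot24^2\qquad\text{and}\qquad 6^6>\tfrac{64}3\cdot40^2,$$
which contradicts Blichfeldt's theorem.

\medskip
In the remaining steps we are in case (i) with $m=6$, so that
\begin{gather*}
\sum b_j^2=u^2-4-4t,\qquad u+B+2C=18+4t,\\
M^3=6t+u^3+3\sum b_j^3+2\sum c_k^3.
\end{gather*}
The letters (a)--(d) refer to Lemma \ref{congr}(3).

\medskip
\noindent\emph{Step 3: $u$ or some $b_j$ is odd.} Then $y\ge5$, so
$$5\le B\le\sum b_j^2\le4+(B-4)^2.$$
It follows that $3\le u\le9$ and $C\le7$. So (a) or (b) holds.

In case (b), we have $u\in\{4,7\}$ and $C=4$. The pair $(B,\sum b_j^2)$ is $(6,12)$ or $(10,8)$ for $u=4$, and $(3,45)$ or $(7,41)$ for $u=7$. Each pair violates the inequalities above.

In case (a), we have $u\in\{3,6,9\}$ and $u+B\equiv4t\pmod6$. Moreover $27\mid M^3$ gives
\begin{equation}\label{nine}
\sum b_j^3\equiv-2t\pmod9.
\end{equation}
If $u=3$, then $t=0$ and $B=5$, against the congruence modulo $6$. If $u=9$, then $t=1$, $B=13$ and $\sum b_j^2=73$. But a list with sum $13$ and at least five odd entries has sum of squares $85$, $69$ or at most $61$, according to whether its largest entry is $9$, $8$ or smaller. If $u=6$, then $y\ge8$ and $\sum b_j^2=32-4t$, which force $B=12+4t$. For $t=0$ we get $b=(5,1^7)$, with $\sum b_j^3=132$. For $t=1$ we get
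$$b=(4,1^{12}),\quad(3^2,1^{10})\quad\text{or}\quad(3,2^3,1^7),$$
with $\sum b_j^3=76$, $64$ or $58$. None of these satisfies \eqref{nine}.

\medskip
\noindent\emph{Step 4: $u$ and all $b_j$ are even.} Then $16\mid M^3$. From $u^2-8\le B^2\le(22-u)^2$ we get $u\le10$. If $u=2$, then $t=B=0$ and $C=8$, so (c) holds. If $u\ge4$, then $B\ge4$ and $C\le7$, so (a) or (b) holds. In case (a), we have $u=6$, and $t=1$ because no degree equals $1$. In case (b), we have $u=4$, because $u=10$ would give $B\le4$. The equations now leave the following possibilities.
$$
\begin{array}{c|c|c|c|c}
t&u&b&c&M^3\\\hline
0&2&\emptyset&(2^4)\text{ or }(2,1^6)&72\text{ or }36\\
1&6&(4,2^3)&(3)&540\\
1&4&(2^2)&(3,1^4)\text{ or }(4,1^3)&180\text{ or }252\\
0&4&(2^3)&(1^4)&144
\end{array}
$$
Only the last row satisfies $16\mid M^3$.

In that row the isolated divisor has $r_i=3$. By the proof of Lemma \ref{congr}(2), $M=2N$ with $N\in\NS(A)$, and $\det N=3$. Since $H$ is nef, formula \eqref{curve} for its degrees gives $2N(v)\ge4+3b_v$ for all primitive $v$. Thus $N(v)\ge2$ for all $v\ne0$, and $N(v)\ge5$ for all $v$ in some non-zero class of $\Lambda/2\Lambda$. We show that this is impossible.

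Put $\theta=\sqrt{-3}$. As $3\mid\det N$, there is $z\in\Lambda\setminus\theta\Lambda$ with $N(z,\Lambda)\subset\theta\oo$. Then $3\mid N(z)$, so $\Lambda'=\Lambda+\oo z/\theta$ is a positive definite unimodular Hermitian lattice of rank three. Such a lattice over $\oo$ has an orthonormal basis \cite{Fe}. The sublattice $\Lambda$ is the kernel of an $\oo$-linear map $\Lambda'\to\F_3$. This map is non-zero on each basis vector, because $\Lambda$ has no vector of norm one. Every non-zero class of $\Lambda'/2\Lambda'=\Lambda/2\Lambda$ contains a vector whose coordinates are zero or cube roots of unity. If two or three coordinates are non-zero, we can change their signs so that the vector lies in $\Lambda$. If only one is non-zero, we multiply it by $\theta$, which is congruent to $1$ modulo $2$. So every class contains some $v\in\Lambda$ with $N(v)\le3$. This contradiction completes the proof.
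\end{proof}

\begin{remark}
Both theorems fail for $n=2$: the minimal resolution of $J^2/\langle\zeta\rangle$ is a rational surface of Picard number $14$, so it contains a $(-1)$-curve. Its product with an abelian variety shows that fixed loci of codimension two cannot be allowed. In Theorem \ref{second}, it is essential that $f$ be an isomorphism over the smooth locus. Indeed $Z_4$ is rational, so by Hironaka's theorem it is dominated by an iterated blow-up of $\PP^3$ along smooth centres. We do not know whether the two theorems can be combined, that is, whether an arbitrary resolution $X\to Z$ factors through every birational morphism from $X$ onto a smooth variety.
\end{remark}

\end{document}
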